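\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[Unstable eigenvalues]{On the unstable eigenvalues\\ of a non-self-adjoint spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Kostenko and Nicolussi on the spectral stability of
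\[
-c^2y''+b^2y+V(x)y=-\mathrm{i}zy',\qquad x\in\mathbb{R}.
\]
An exponential substitution turns each negative eigenvalue $\lambda$ of the Schr\"odinger operator on the left into the unstable eigenvalue $z=2\mathrm{i}c\sqrt{|\lambda|}$. Moreover, the constant whose sign enters the stability criterion can be computed, and it is always positive. The hypotheses on $V$ are unchanged, and the only tools are integration by parts and a Sobolev inequality on an interval.
\end{abstract}

\maketitle

\section{Introduction}

Linearizing a Hamiltonian equation at a solitary wave often produces an eigenvalue problem $Lu=zJu$, with $L$ and $J$ self-adjoint and $L$ bounded from below. If $J$ is also unitary, the theory of Pontryagin and Krein counts the unstable eigenvalues: their number, the \emph{Hamiltonian--Krein index}, is the number of negative eigenvalues of $L$ less a correction coming from $\ker(L)$ (see \cite[Chapter 7]{kp} for the precise hypotheses). This note concerns a problem in which $J$ is unbounded, namely
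\be\label{eq:problem}
-c^2y''+b^2y+V(x)y=-\I z y',\qquad x\in\R .
\ee
It governs the stability of travelling waves of the short pulse and generalized Bullough--Dodd equations \cite{ss}. Throughout, $b,c>0$, and $V\in L^1_{\loc}(\R)$ is a real function with
\be\label{eq:V}
\lim_{|x|\to\infty}\int_x^{x+1}|V(s)|\,ds=0 .
\ee
Write $\tau_V=-c^2\frac{d^2}{dx^2}+b^2+V$, and let $H_V$ be the maximal operator of $\tau_V$ in $L^2(\R)$. Its domain consists of all $f\in L^2(\R)$ such that $f$ and $f'$ are locally absolutely continuous and $\tau_Vf\in L^2(\R)$. We denote by $\kappa_-(H_V)$ the number of its negative eigenvalues, and by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and the norm of $L^2(\R)$. The following terminology is that of \cite{kn}.

\begin{definition}\label{def:stable}
If $H_Vy=-\I zy'$ for some $z\in\C$ and some nonzero $y\in\dom(H_V)$, then $z$ is an \emph{eigenvalue} of \eqref{eq:problem} with eigenfunction $y$. Nonreal eigenvalues are \emph{unstable}, and so are real eigenvalues $z\ne0$ having an eigenfunction with $(H_Vy,y)\le0$. We call \eqref{eq:problem} \emph{spectrally unstable} if it has an unstable eigenvalue, and \emph{spectrally stable} if it has none.
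\end{definition}

When $\ker(H_V)$ is spanned by a function $\psi_0\neq0$, the stability criterion involves the number
\be\label{eq:D}
\bD_V:=(H_V^{-1}\psi_0',\psi_0').
\ee
We shall see in Section \ref{sec:D} that $\psi_0'\in\ran(H_V)$ and that every preimage of $\psi_0'$ gives the same value in \eqref{eq:D}.

M.~Stanislavova and A.~Stefanov \cite{ss} treated the case of one negative eigenvalue, for a class of operators not limited to $H_V$, by means of an Evans-type function. A.~Kostenko and N.~Nicolussi then allowed any number of negative eigenvalues and obtained the following result.

\begin{theorem}[{\cite[Theorem 1.2]{kn}}]\label{th:main}
Let $V\in L^1_{\loc}(\R)$ be a real function satisfying \eqref{eq:V}, and suppose that $\kappa_-(H_V)\ge1$.
\begin{itemize}
\item[{\rm (i)}] The problem \eqref{eq:problem} is spectrally unstable whenever $\ker(H_V)=\{0\}$.
\item[{\rm (ii)}] Suppose that $\ker(H_V)=\operatorname{span}\{\psi_0\}\ne\{0\}$ and $\bD_V\ne0$. Then \eqref{eq:problem} is spectrally stable if and only if $\kappa_-(H_V)=1$ and $\bD_V<0$.
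\item[{\rm (iii)}] The problem \eqref{eq:problem} has an eigenvalue in $\I\R_{>0}$ if $\kappa_-(H_V)$ is odd and $\bD_V>0$, and also if $\kappa_-(H_V)$ is even and $\bD_V<0$.
\end{itemize}
\end{theorem}

The proof in \cite{kn} transfers \eqref{eq:problem} to the homogeneous Sobolev space $\dot H^{1/2}(\R)$. It constructs a definitizable operator there by the form method, applies the Hamiltonian--Krein index theorem, and then identifies the generalized eigenspaces of the two problems. We shall instead read Theorem \ref{th:main} off two explicit formulas.

\begin{theorem}\label{th:explicit}
Let $V\in L^1_{\loc}(\R)$ be a real function satisfying \eqref{eq:V}.
\begin{itemize}
\item[{\rm (a)}] If $\lambda<0$ is an eigenvalue of $H_V$ with a real eigenfunction $u$, then
\[
z=\pm2\I c\sqrt{|\lambda|}
\]
are eigenvalues of \eqref{eq:problem}, with eigenfunctions $y=\E^{\mp\sqrt{|\lambda|}\,x/c}\,u$.
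\item[{\rm (b)}] If $\ker(H_V)=\operatorname{span}\{\psi_0\}\ne\{0\}$, then
\[
\bD_V=\frac{\|\psi_0\|^2}{4c^2}>0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{th:explicit} is stronger than Theorem \ref{th:main}. It locates the unstable eigenvalues, it needs no parity condition, and it shows that the cases with $\bD_V\le0$ discussed in \cite{kn} never occur. On the other hand, our argument depends on $H_V$ being a Schr\"odinger operator, and it says nothing about the more general operators allowed in \cite{ss}.
\end{remark}

The ingredients of the proof are known. Removing a first-order term by an exponential factor is classical, and A.~C.~Scott \cite{scott} used this device for periodic sine-Gordon waves. As explained in \cite{jmmp}, it does not preserve the spectrum in the periodic setting. The closest precedent we know for part (a) is due to R.~C\^ote and C.~Mu\~noz \cite[Section 2.2]{cm}. They obtain the unstable modes of a moving Klein--Gordon soliton by multiplying the ground state of a Schr\"odinger operator by an exponential and comparing the two rates. Part (b) rests on the commutator of $H_V$ with $x$, and is a form of the Thomas--Reiche--Kuhn sum rule. The decay estimate that justifies both computations is a one-dimensional version of Agmon's \cite{agmon}, and we prove it in full. Our contribution is the observation that these ideas settle \eqref{eq:problem} under the sole assumption \eqref{eq:V}.

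The paper is arranged as follows. Section \ref{sec:II} contains the decay estimate, and Section \ref{sec:III} proves both theorems. Appendix \ref{app}, which is not needed for these proofs, shows that there are no other unstable eigenvalues and recovers the index formula of \cite{kn}.

\section{The self-adjoint spectral problem}\label{sec:II}

Solutions of differential equations are understood to be locally absolutely continuous together with their first derivatives. We begin with a standard consequence of \eqref{eq:V} (cf.\ \cite{birman}).

\begin{lemma}\label{lem:tail}
For every $\mu>0$ there is $R>0$ such that
\[
\int_s^t\big(c^2|f'|^2+(\mu+V)|f|^2\big)\,dx\ \ge\ \frac12\int_s^t\big(c^2|f'|^2+\mu|f|^2\big)\,dx
\]
whenever $f\in C^1(\R)$, $s\ge R$ and $t\ge s+1$.
\end{lemma}

\begin{proof}
On an interval $I$ of length between $1$ and $2$ we have
\[
\max_I|f|^2\le\int_I\big(|f|^2+2|ff'|\big)\,dx\le C\int_I\big(c^2|f'|^2+\mu|f|^2\big)\,dx,
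\]
with $C=\frac1\mu+\frac1{c\sqrt\mu}$. By \eqref{eq:V}, there is $R$ such that $\int_I|V|\,dx\le\frac1{2C}$ for all such $I\subset[R,\infty)$. Hence $\int_I|V||f|^2\,dx\le\frac12\int_I(c^2|f'|^2+\mu|f|^2)\,dx$ for these intervals. Divide $[s,t]$ into intervals of this kind and add.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\lambda,a\in\R$ satisfy $\mu:=b^2-\lambda-c^2a^2>0$. If $u\in L^2(\R)$ is a real solution of $\tau_Vu=\lambda u$, then $\E^{ax}u\in H^1(\R)$.
\end{lemma}

\begin{proof}
Put $f=\E^{ax}u$. Since $c^2u''=(b^2-\lambda+V)u$,
\be\label{eq:agmon}
c^2\big(\E^{2ax}uu'\big)'=c^2(f')^2+(\mu+V)f^2 .
\ee
There are arbitrarily large $t$ with $u(t)u'(t)\le0$, for otherwise $u^2$ would be strictly increasing near $+\infty$ and hence not integrable. Integrating \eqref{eq:agmon} from $R$ to such a point $t\ge R+1$, with $R$ as in Lemma \ref{lem:tail}, we get
\[
\frac12\int_R^t\big(c^2(f')^2+\mu f^2\big)\,dx\le-c^2\E^{2aR}u(R)u'(R).
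\]
The right-hand side does not depend on $t$, so $f$ and $f'$ are square integrable near $+\infty$. The hypotheses are preserved under $x\mapsto-x$, $a\mapsto-a$, so the same holds near $-\infty$.
\end{proof}

\section{The non-self-adjoint spectral problem}\label{sec:III}

\subsection{The exponential substitution}

Let $\zeta\in\C$ and $y=\E^{-\zeta x}u$. Direct differentiation gives
\be\label{eq:subst}
\tau_Vy+\I zy'=\E^{-\zeta x}\big(\tau_Vu+c^2\zeta^2u\big),\qquad z=2\I c^2\zeta .
\ee

\begin{proof}[Proof of Theorem \ref{th:explicit}{\rm (a)}]
Take $\zeta=\pm\sqrt{|\lambda|}/c$, so that $c^2\zeta^2=-\lambda$ and $z=\pm2\I c\sqrt{|\lambda|}$. By \eqref{eq:subst}, the nonzero function $y=\E^{-\zeta x}u$ solves $\tau_Vy=-\I zy'$. Lemma \ref{lem:decay} applies with $a=-\zeta$, because then $\mu=b^2>0$. Thus $y\in H^1(\R)$. Consequently $\tau_Vy=-\I zy'\in L^2(\R)$, and $y\in\dom(H_V)$.
\end{proof}

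\subsection{The constant $\bD_V$}\label{sec:D}

\begin{proof}[Proof of Theorem \ref{th:explicit}{\rm (b)}]
The kernel of $H_V$ is invariant under complex conjugation, so after multiplying $\psi_0$ by a unimodular constant we may assume that it is real. Lemma \ref{lem:decay} with $\lambda=0$ and $a=0,\pm b/(2c)$ shows that $\psi_0\in H^1(\R)$ and $x\psi_0\in L^2(\R)$. Since
\[
\tau_V(x\psi_0)=x\,\tau_V\psi_0-2c^2\psi_0'=-2c^2\psi_0',
\]
the function $-x\psi_0/(2c^2)$ lies in $\dom(H_V)$ and is a preimage of $\psi_0'$. Any other preimage differs from it by a multiple of $\psi_0$. This does not affect \eqref{eq:D}, because $(\psi_0,\psi_0')=\frac12\int_\R(\psi_0^2)'\,dx=0$. Finally, $x\psi_0^2$ and its derivative $\psi_0^2+2x\psi_0\psi_0'$ are both integrable, so the derivative has integral zero. Therefore
\[
\bD_V=-\frac1{2c^2}\int_\R x\psi_0\psi_0'\,dx=\frac{\|\psi_0\|^2}{4c^2}.\qedhere
\]
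\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By assumption $H_V$ has a negative eigenvalue, and since $V$ is real it has a real eigenfunction. By Theorem \ref{th:explicit}(a), the problem \eqref{eq:problem} has an eigenvalue in $\I\R_{>0}$, and so it is spectrally unstable. This proves (i) and (iii). In (ii), both sides of the equivalence are false: the problem is not spectrally stable, and $\bD_V>0$ by Theorem \ref{th:explicit}(b). Hence (ii) holds as well. \qed

\appendix

\section{The Hamiltonian--Krein index}\label{app}

An eigenvalue $z$ of \eqref{eq:problem} is \emph{algebraically simple} if its eigenspace is spanned by one function $y$ and the Jordan chain equation
\be\label{eq:jordan}
H_Vw+\I zw'=-\I y'
\ee
has no solution $w\in\dom(H_V)$. The index $\kappa_{\rm Ham}$ of \cite{kn} is the sum of two terms. The first is the total algebraic multiplicity of the eigenvalues in the open upper half-plane. The second is the total number of non-positive squares of the form $(H_V\,\cdot,\cdot)$ on the generalized eigenspaces of the real nonzero eigenvalues.

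\begin{theorem}\label{th:index}
Let $V\in L^1_{\loc}(\R)$ be a real function satisfying \eqref{eq:V}. All nonzero eigenvalues of \eqref{eq:problem} are algebraically simple, and the unstable ones are exactly those in Theorem \ref{th:explicit}{\rm (a)}. In particular,
\[
\kappa_{\rm Ham}=\kappa_-(H_V),
\]
and \eqref{eq:problem} is spectrally stable if and only if $H_V$ has no negative eigenvalue.
\end{theorem}

\begin{proof}
We use an asterisk for complex conjugation and proceed in three steps.

\emph{Step 1: standard facts about $H_V$.} A real $f\in\dom(H_V)$ satisfies
\[
c^2(ff')'=c^2(f')^2+(b^2+V)f^2-fH_Vf .
\]
The last term is integrable, so the proof of Lemma \ref{lem:decay} with $a=0$ gives $f\in H^1(\R)$. Thus $\dom(H_V)\subset H^1(\R)$. For $f,h\in\dom(H_V)$, the Wronskian $f'h-fh'$ and its derivative $c^{-2}(fH_Vh-hH_Vf)$ are then integrable, whence
\be\label{eq:green}
\int_\R h\,H_Vf\,dx=\int_\R f\,H_Vh\,dx .
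\ee
Taking $h=f^*$ shows that the eigenvalues of $H_V$ are real. They are simple, since a constant integrable Wronskian is zero.

\emph{Step 2: inverting the substitution.} Let $z=2\I c^2\zeta\ne0$ be an eigenvalue of \eqref{eq:problem} with eigenfunction $y$, and put $u=\E^{\zeta x}y$. Then $\tau_Vu=-c^2\zeta^2u$ by \eqref{eq:subst}. We claim that $u\in L^2(\R)$. This is clear if $a:=\re\zeta$ is zero. Otherwise, after a reflection, we may assume that $a>0$, and only the behaviour at $+\infty$ is in question. Set
\[
G=c^2\re(\zeta^*u'u^*),\qquad g=\E^{-2ax}G=c^2\re\big(\zeta^*(y'+\zeta y)y^*\big).
\]
Using the equation for $u$ and $|y'|=\E^{-ax}|u'-\zeta u|$, we find
\begin{align*}
G'&=a\big(c^2|u'|^2+(b^2+c^2|\zeta|^2+V)|u|^2\big),\\
g'&=a\big(c^2|y'|^2+(b^2+V)|y|^2\big).
\end{align*}
By Lemma \ref{lem:tail}, $g(t)\ge g(s)$ for all large $s$ and all $t\ge s+1$. But $g$ is integrable, because $y\in H^1(\R)$. Hence $g(s)\le0$, and so $G(s)\le0$, for all large $s$. Now fix a large $s$ and apply Lemma \ref{lem:tail} with $\mu=b^2+c^2|\zeta|^2$:
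\[
\frac a2\int_s^t\big(c^2|u'|^2+\mu|u|^2\big)\,dx\le G(t)-G(s)\le-G(s),\qquad t\ge s+1 .
\]
This proves the claim.

It follows that $-c^2\zeta^2=z^2/(4c^2)$ is an eigenvalue of $H_V$ with eigenfunction $u$. By Step 1, either $z$ is real or it is one of the eigenvalues in Theorem \ref{th:explicit}(a). In both cases its eigenspace is one-dimensional, and we may take $u$ real.

\emph{Step 3: multiplicity and signature.} The function $\tilde y=\E^{\zeta x}u$ is an eigenfunction of \eqref{eq:problem} for $-z$. For nonreal $z$ this is Theorem \ref{th:explicit}(a), and for real $z$ it holds because $\tilde y=y^*$. Moreover,
\be\label{eq:pairing}
\int_\R y'\tilde y\,dx=\int_\R(u'-\zeta u)u\,dx=-\zeta\|u\|^2\ne0 .
\ee
On the other hand, by \eqref{eq:green} and an integration by parts, every $w\in\dom(H_V)$ satisfies
\[
\int_\R(H_Vw+\I zw')\,\tilde y\,dx=\int_\R w\,(H_V\tilde y-\I z\tilde y')\,dx=0 .
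\]
So \eqref{eq:jordan} has no solution, and $z$ is algebraically simple. If $z$ is real, then \eqref{eq:pairing} also gives
\[
(H_Vy,y)=-\I z\int_\R y'\tilde y\,dx=\frac{z^2}{2c^2}\|u\|^2>0 .
\]
Thus real eigenvalues are never unstable and contribute nothing to $\kappa_{\rm Ham}$, while each negative eigenvalue of $H_V$ contributes exactly one.
\end{proof}

\end{document}
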